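\documentclass[12pt,a4paper]{amsart}
\calclayout
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}
\title[Yaglom limit for subcritical superprocesses]{Yaglom limit and quasi-stationary distributions for subcritical superprocesses: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a subcritical superprocess whose mean semigroup has uniform Perron--Frobenius asymptotics. We give a short proof of the theorems of Liu, Ren, Song and Sun on the Yaglom limit and the quasi-stationary distributions of $X$. The hypotheses are unchanged, and the convergence to the Yaglom limit is obtained in total variation.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
Let $(Z_n)_{n\geq 0}$ be a Galton--Watson process with offspring mean in $(0,1)$. The law of $Z_n$ given $Z_n>0$ converges as $n\to\infty$, and its limit is called the Yaglom limit. Yaglom \cite{Yaglom} proved this under a second moment condition, which Heathcote, Seneta and Vere-Jones \cite{HSV} and Joffe \cite{Joffe} later removed. Probabilistic proofs were given by Lyons, Pemantle and Peres \cite{LPP} and by Geiger \cite{Geiger}. An initial law which is preserved by the evolution conditioned on survival is called quasi-stationary. Such laws are described in \cite{HS, Maillard}. For processes with finitely many types, see \cite{JS, HS}.

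For continuous-state branching processes, conditional limit theorems are due to Li \cite{Li00} and Lambert \cite{Lambert}, and the latter also found all quasi-stationary distributions. Branching Markov processes were treated analytically by Hering \cite{Hering} and by Asmussen and Hering \cite{AH}. More recently, Hong and Yao \cite{HY} used the method of moments for branching Markov chains whose offspring law has moments of all orders.

Liu, Ren, Song and Sun \cite{LRSS} settled both questions for a general class of superprocesses, and built on their result in \cite{LRSS2}. Their proof has three stages. A chain of asymptotic estimates first gives the spatial profile of the cumulant semigroup $(V_t)_{t\geq0}$. Next, subsequential limits of the conditional Laplace functionals are identified through a uniqueness theorem for a functional equation in the class of monotone concave functionals. Finally, the limit is shown to be continuous, so that a continuity theorem for random measures applies.

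In this paper we derive both results of \cite{LRSS} from one ratio limit, Proposition \ref{prop:ratio}. A single linearization estimate replaces the first stage. The second stage is replaced by the observation that two ordered orbits of $(V_t)_{t\geq 0}$ stay ordered. The third is not needed, because the Poisson cluster representation shows that the conditional laws are Cauchy in total variation. No result of \cite{LRSS} is assumed. Beyond the construction of the process and its mean formula, we use only the three textbook facts stated in the Appendix.

Several ideas are borrowed. Proposition \ref{prop:ratio}(1) and Lemma \ref{lem:profile} are proved in \cite{LRSS}, also by perturbing the mean semigroup, and statements of this type go back to \cite{JS}. The formula \eqref{eq:power} and the random sum that realizes it are also taken from \cite{LRSS}; see \cite{HS, Lambert} for earlier versions. Comparing an orbit with time shifts of a reference orbit is a classical device for the Abel and Schr\"oder equations \cite{Kuczma}, and a one-sided comparison of this kind occurs in the proof of \cite[Proposition 2.4]{LRSS}. The idea that survival is typically due to a single early ancestor underlies the proofs in \cite{LPP, Geiger}.

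\subsection{Main result}
We work in the setting of \cite{LRSS}. Let $E$ be a Polish space, and let $\xi=\{(\xi_t)_{t\geq0};(\Pi_x)_{x\in E}\}$ be a Borel right process on $E$ which is sent to an isolated cemetery point $\partial$ at its lifetime $\zeta$. The branching mechanism is $\psi(x,z)=-\beta(x)z+\psi_0(x,z)$, where
\[
\psi_0(x,z)=\sigma(x)^2z^2+\int_{(0,\infty)}(e^{-zy}-1+zy)\,\pi(x,dy),\quad x\in E,\ z\geq0.
\]
Here $\beta$ and $\sigma$ are bounded Borel functions, and $\pi$ is a kernel such that
\[
K:=\sup_{x\in E}\Big(\sigma(x)^2+\int_{(0,\infty)}(y\wedge y^2)\,\pi(x,dy)\Big)<\infty.
\]
Write $\mathcal B^+$ for the set of Borel functions from $E$ to $[0,\infty]$, and $\mathcal B_b^+$ for the bounded ones. Write $\mathcal M_f(E)$ for the space of finite Borel measures on $E$ with the weak topology, and $\mathcal M_f^o(E)$ for the non-zero ones. We put $\mu(f)=\int f\,d\mu$ and $\|\mu\|=\mu(E)$.

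For $f\in\mathcal B_b^+$, let $V_tf$ be the unique non-negative solution, bounded on $[0,t']\times E$ for every $t'$, of
\[
V_tf(x)+\Pi_x\Big[\int_0^{t\wedge\zeta}\psi\big(\xi_s,V_{t-s}f(\xi_s)\big)\,ds\Big]=\Pi_x\big[f(\xi_t)\mathbf 1_{t<\zeta}\big].
\]
The \emph{$(\xi,\psi)$-superprocess} $X=\{(X_t)_{t\geq0};(\mathbb P_\mu)_{\mu\in\mathcal M_f(E)}\}$ is the Markov process in $\mathcal M_f(E)$ determined by
\begin{equation}\label{eq:Laplace}
\mathbb P_\mu\big[e^{-X_t(f)}\big]=e^{-\mu(V_tf)};
\end{equation}
see \cite[Chapter 2]{Li}. By \cite[Proposition 2.27]{Li}, its mean is $\mathbb P_\mu[X_t(f)]=\mu(P_t^\beta f)$, where
\[
P_t^\beta f(x):=\Pi_x\Big[e^{\int_0^t\beta(\xi_s)\,ds}f(\xi_t)\mathbf 1_{t<\zeta}\Big].
\]

Throughout, we are given a number $\lambda<0$, a strictly positive $\phi\in\mathcal B_b^+$ and a probability measure $\nu$ with full support on $E$, such that
\[
P_t^\beta\phi=e^{\lambda t}\phi,\qquad \nu P_t^\beta=e^{\lambda t}\nu,\qquad \nu(\phi)=1,\qquad t\geq 0.
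\]
The two hypotheses of \cite{LRSS} can be written as follows.
\begin{itemize}
\item[(H1)] There are finite numbers $(h_t)_{t>0}$ with $\lim_{t\to\infty}h_t=0$ such that, for every $t>0$ and every non-negative $\nu$-integrable Borel function $f$,
\[
\big|P_t^\beta f-e^{\lambda t}\nu(f)\phi\big|\leq h_t\,e^{\lambda t}\nu(f)\phi\quad\text{on }E.
\]
\item[(H2)] For some $T\geq0$, we have $\mathbb P_\nu(\|X_t\|=0)>0$ whenever $t>T$.
\end{itemize}

If $\mu\in\mathcal M_f^o(E)$, then $\mathbb P_\mu[X_t(\phi)]=e^{\lambda t}\mu(\phi)>0$. So survival up to time $t$ has positive probability, and we may define
\[
\mathbf Q_t^\mu:=\mathbb P_\mu\big(X_t\in\cdot\,\big|\,\|X_t\|>0\big).
\]
The first result is \cite[Theorem 1.1]{LRSS}, with weak convergence improved to convergence in total variation.

\begin{thm}\label{thm:Y}
Under \textup{(H1)} and \textup{(H2)}, there is a probability measure $\mathbf Q_\lambda$ on $\mathcal M_f^o(E)$ such that, for every $\mu\in\mathcal M_f^o(E)$,
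\[
\lim_{t\to\infty}\sup_A\big|\mathbf Q_t^\mu(A)-\mathbf Q_\lambda(A)\big|=0,
\]
where $A$ ranges over the Borel subsets of $\mathcal M_f^o(E)$. In particular, $\mathbf Q_t^\mu$ converges weakly to $\mathbf Q_\lambda$.
\end{thm}

Given a probability measure $\mathbf Q$ on $\mathcal M_f^o(E)$, let $\mathbf Q\mathbb P:=\int\mathbb P_\mu\,\mathbf Q(d\mu)$. We call $\mathbf Q$ a \emph{quasi-stationary distribution} (QSD) if
\[
(\mathbf Q\mathbb P)\big(X_t\in\cdot\,\big|\,\|X_t\|>0\big)=\mathbf Q,\quad t\geq0.
\]
It has \emph{mass decay rate} $r$ if moreover $(\mathbf Q\mathbb P)(\|X_t\|>0)=e^{rt}$ for all $t\geq0$. The second result is \cite[Theorem 1.2]{LRSS}.

\begin{thm}\label{thm:QSD}
Under \textup{(H1)} and \textup{(H2)}, every QSD of $X$ has a mass decay rate in $(-\infty,0)$. Moreover:
\begin{enumerate}
\item each $r\in[\lambda,0)$ is the mass decay rate of exactly one QSD, which is $\mathbf Q_\lambda$ when $r=\lambda$;
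\item no QSD has mass decay rate $r<\lambda$.
\end{enumerate}
\end{thm}

\subsection{Examples}
Condition (H1) holds for a large class of intrinsically ultracontractive spatial motions. Condition (H2) holds when $\psi$ dominates a spatially homogeneous branching mechanism satisfying Grey's condition. Precise statements are in \cite[Section 1.3]{LRSS}. Irreducible multitype continuous-state branching processes and super-Brownian motion in a bounded Lipschitz domain are among the models covered, provided that $\lambda<0$ and (H2) holds; see \cite{LRSS2}.

\subsection*{Organization of the rest of the paper}
Section \ref{sec:thms} states Proposition \ref{prop:ratio} and deduces the two theorems from it. Section \ref{sec:ratio} proves the proposition. The Appendix lists the standard facts that we quote. Conditions (H1) and (H2) are in force from now on.

\section{Proofs of Theorems \ref{thm:Y} and \ref{thm:QSD}}\label{sec:thms}

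\subsection{Proof of Theorem \ref{thm:Y}}
For $f\in\mathcal B^+$, set $V_tf:=\lim_{n\to\infty}V_t(f\wedge n)$. By monotone convergence, \eqref{eq:Laplace} holds for all $f\in\mathcal B^+$. Taking $\mu=\delta_x$ in it, and using the Markov property and Jensen's inequality, we get
\begin{equation}\label{eq:basic}
f\leq g\ \Longrightarrow\ V_tf\leq V_tg,\qquad V_{t+s}=V_tV_s,\qquad V_tf\leq P_t^\beta f.
\end{equation}
Let $v_t:=V_t(\infty\mathbf 1_E)$, so that $\mathbb P_\mu(\|X_t\|>0)=1-e^{-\mu(v_t)}$. Then $v_t>0$ everywhere. By \eqref{eq:basic}, $V_{t+s}f\leq v_{t+s}\leq v_t$ for all $s,t\geq0$ and $f\in\mathcal B^+$.

Both theorems rest on the next proposition, which is proved in Section \ref{sec:ratio}.

\begin{prop}\label{prop:ratio}
\textup{(1)} As $t\to\infty$, $v_t\to0$ uniformly on $E$.

\textup{(2)} There is a map $\Phi:\mathcal B^+\to[0,1]$ such that, for every $s\geq0$,
\[
\lim_{t\to\infty}\ \sup_{x\in E,\,f\in\mathcal B^+}\Big|\frac{V_tf(x)}{v_{t+s}(x)}-e^{-\lambda s}\Phi(f)\Big|=0.
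\]
\end{prop}

The case $s=0$ shows that $\Phi$ is monotone and that $\Phi(\infty\mathbf 1_E)=1$. The ratio $V_t(V_sf)/v_{t+s}=V_{t+s}f/v_{t+s}$ tends both to $e^{-\lambda s}\Phi(V_sf)$ and to $\Phi(f)$. Hence
\begin{equation}\label{eq:eigen}
\Phi(V_sf)=e^{\lambda s}\Phi(f),\qquad \Phi(v_s)=e^{\lambda s},\qquad s\geq0,\ f\in\mathcal B^+.
\end{equation}
If $u\geq0$ and $e^{-\lambda u}<2$, the proposition with $f=\infty\mathbf 1_E$ gives $v_t\leq2v_{t+u}$ for all large $t$. For such $t$ we have $\Phi(2v_{t+u})\geq\Phi(v_t)=e^{-\lambda u}\Phi(v_{t+u})$. Letting $e^{-\lambda u}\uparrow2$, we obtain
\begin{equation}\label{eq:double}
\liminf_{s\to\infty}\frac{\Phi(2v_s)}{\Phi(v_s)}\geq2.
\end{equation}

To a probability measure $\mathbf Q$ on $\mathcal M_f^o(E)$ we attach the functional
\[
F_{\mathbf Q}(f):=\int\big(1-e^{-\eta(f)}\big)\,\mathbf Q(d\eta),\quad f\in\mathcal B^+.
\]

\begin{proof}[Proof of Theorem \ref{thm:Y}]
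Let $\mu\in\mathcal M_f^o(E)$, and write $F_t^\mu$ for the functional attached to $\mathbf Q_t^\mu$. By Proposition \ref{prop:ratio}, $\mu(V_tf)\leq\mu(v_t)\to0$, and $\mu(V_tf)/\mu(v_t)\to\Phi(f)$ uniformly in $f$. Since $(1-e^{-y})/y\to1$ as $y\to0$,
\begin{equation}\label{eq:Ft}
F_t^\mu(f)=\frac{1-e^{-\mu(V_tf)}}{1-e^{-\mu(v_t)}}\xrightarrow[t\to\infty]{}\Phi(f)\quad\text{uniformly in }f\in\mathcal B^+.
\end{equation}

Fix $s$ so large that $v_s$ is bounded. By Lemma \ref{lem:cluster}, $X_s$ under $\mathbb P_\eta$ is distributed as the sum of the points of a Poisson process on $\mathcal M_f^o(E)$, called clusters. Their intensity $\int\eta(dx)L_s(x,\cdot)$ has total mass $y:=\eta(v_s)$. The probability of two or more clusters is
\[
1-e^{-y}-ye^{-y}\leq(1-e^{-y})^2=2(1-e^{-y})-(1-e^{-2y}).
\]
Let $A\subset\mathcal M_f^o(E)$ be a Borel set, and put $w_A(x):=L_s(x,A)$. When there is at most one cluster, the sum belongs to $A$ if and only if some cluster does. The latter event has probability $1-e^{-\eta(w_A)}$. Therefore
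\begin{equation}\label{eq:one}
\big|\mathbb P_\eta(X_s\in A)-(1-e^{-\eta(w_A)})\big|\leq2\big(1-e^{-\eta(v_s)}\big)-\big(1-e^{-\eta(2v_s)}\big).
\end{equation}
The null measure is absorbing, so the Markov property at time $t$ gives
\[
\mathbf Q_{t+s}^\mu(A)=\frac1{F_t^\mu(v_s)}\int\mathbb P_\eta(X_s\in A)\,\mathbf Q_t^\mu(d\eta).
\]
Integrate \eqref{eq:one} against $\mathbf Q_t^\mu(d\eta)$, divide by $F_t^\mu(v_s)$, and let $t\to\infty$. By \eqref{eq:Ft},
\[
\limsup_{t\to\infty}\ \sup_A\Big|\mathbf Q_{t+s}^\mu(A)-\frac{\Phi(w_A)}{\Phi(v_s)}\Big|\leq2-\frac{\Phi(2v_s)}{\Phi(v_s)}=:\epsilon_s.
\]
The quantity $\Phi(w_A)/\Phi(v_s)$ depends on neither $t$ nor $\mu$. Hence, for any $\mu,\mu'\in\mathcal M_f^o(E)$,
\[
\limsup_{t,t'\to\infty}\ \sup_A\big|\mathbf Q_t^\mu(A)-\mathbf Q_{t'}^{\mu'}(A)\big|\leq2\epsilon_s.
\]
Letting $s\to\infty$ and using \eqref{eq:double}, we see that the left side is zero. The probability measures on $\mathcal M_f^o(E)$ form a complete space for the total variation distance. So $\mathbf Q_t^\mu$ converges in this distance to a probability measure $\mathbf Q_\lambda$ which does not depend on $\mu$.
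\end{proof}

\subsection{Proof of Theorem \ref{thm:QSD}}
For each $f\in\mathcal B^+$, the map $\eta\mapsto1-e^{-\eta(f)}$ is bounded and Borel. Theorem \ref{thm:Y} and \eqref{eq:Ft} therefore give $F_{\mathbf Q_\lambda}=\Phi$ on $\mathcal B^+$.

\begin{proof}[Proof of Theorem \ref{thm:QSD}]
Let $\mathbf Q$ be a probability measure on $\mathcal M_f^o(E)$, and write $F=F_{\mathbf Q}$. By \eqref{eq:Laplace}, we have $(\mathbf Q\mathbb P)(\|X_t\|>0)=F(v_t)>0$, and the law of $X_t$ given $\|X_t\|>0$ has the functional $f\mapsto F(V_tf)/F(v_t)$. By Lemma \ref{lem:unique}, $\mathbf Q$ is a QSD if and only if $F(V_tf)=F(v_t)F(f)$ for all $t$ and $f$. In that case $F(v_{t+s})=F(v_t)F(v_s)$. Since $F(v_t)$ decreases to $0$ by Proposition \ref{prop:ratio}(1) and dominated convergence, it equals $e^{rt}$ for some $r\in(-\infty,0)$. Thus every QSD has a mass decay rate, and $\mathbf Q$ is a QSD with rate $r$ if and only if
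\begin{equation}\label{eq:QSD}
F(V_tf)=e^{rt}F(f),\quad t\geq0,\ f\in\mathcal B^+.
\end{equation}
Fix $r<0$ and put $\gamma:=r/\lambda>0$.

\emph{Uniqueness.} Assume \eqref{eq:QSD}, and let $s\geq0$. If $\Phi(f)<e^{\lambda s}$, then Proposition \ref{prop:ratio}(2) gives $V_tf\leq v_{t+s}$ for large $t$, whence
\[
F(f)=e^{-rt}F(V_tf)\leq e^{-rt}F(v_{t+s})=e^{rs}=(e^{\lambda s})^\gamma.
\]
In the same way, $\Phi(f)>e^{\lambda s}$ implies $F(f)\geq(e^{\lambda s})^\gamma$. Both $F$ and $\Phi$ take values in $[0,1]$, and $e^{\lambda s}$ ranges over $(0,1]$. It follows that
\begin{equation}\label{eq:power}
F(f)=\Phi(f)^{\gamma},\quad f\in\mathcal B^+.
\end{equation}
By Lemma \ref{lem:unique}, at most one QSD has rate $r$.

\emph{Non-existence for $r<\lambda$.} We always have $F(2v_s)\leq2F(v_s)$, because $1-e^{-2y}\leq2(1-e^{-y})$. If \eqref{eq:QSD} holds, then \eqref{eq:power} and \eqref{eq:double} give $2^\gamma\leq2$. Hence $\gamma\leq1$, that is, $r\geq\lambda$.

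\emph{Existence for $r\in[\lambda,0)$.} Now $\gamma\in(0,1]$, so the coefficients of
\[
1-(1-z)^\gamma=\sum_{n\geq1}(-1)^{n-1}\binom{\gamma}{n}z^n
\]
are non-negative and sum to $1$. Let $N\geq1$ be a random integer with this generating function. Let $Y_1,Y_2,\dots$ be independent of each other and of $N$, each with law $\mathbf Q_\lambda$. The law $\mathbf Q$ of $Y_1+\dots+Y_N$ is carried by $\mathcal M_f^o(E)$ and satisfies
\[
F(f)=1-\mathbb E\big[(1-\Phi(f))^N\big]=\Phi(f)^\gamma.
\]
So \eqref{eq:QSD} follows from \eqref{eq:eigen}. When $r=\lambda$ we have $N=1$, and $\mathbf Q=\mathbf Q_\lambda$.
\end{proof}

\section{Proof of Proposition \ref{prop:ratio}}\label{sec:ratio}

\subsection{Proof of Proposition \ref{prop:ratio}(1)}
Take $h_t$ to be the smallest non-negative constant allowed in (H1), and put $c_t:=1+h_t$. Applying (H1) to $P_u^\beta f$ shows that $h_{t+u}\leq h_t$, so $c_t$ is non-increasing. By (H1) and monotone convergence,
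\begin{equation}\label{eq:upper}
P_t^\beta f\leq c_te^{\lambda t}\nu(f)\phi\leq c_t\nu(f)\phi,\quad t>0,\ f\in\mathcal B^+.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:ratio}(1)]
Condition (H2) gives $\nu(v_{T+1})<\infty$. By \eqref{eq:basic} and \eqref{eq:upper},
\[
v_{T+1+t}\leq P_t^\beta v_{T+1}\leq c_te^{\lambda t}\nu(v_{T+1})\phi .
\]
The right side tends to $0$ uniformly, since $\lambda<0$ and $\phi$ is bounded.
\end{proof}

\subsection{Proof of Proposition \ref{prop:ratio}(2)}
Fix $t_0>0$ such that $v_{t_0}\leq1$. We need two lemmas. The first says that, late along any orbit, $V_s$ is close to $P_s^\beta$.

\begin{lem}\label{lem:linear}
For each $s>0$ there are numbers $\theta_s(t)$, tending to $0$ as $t\to\infty$, such that
\[
0\leq P_s^\beta V_tf-V_{t+s}f\leq\theta_s(t)\,\nu(V_tf)\,\phi,\quad t\geq t_0,\ f\in\mathcal B^+.
\]
\end{lem}

\begin{proof}
For $t\geq t_0$ define
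\[
k_t(x):=\sigma(x)^2v_t(x)+\int_{(0,\infty)}\big(y\wedge(v_t(x)y^2)\big)\,\pi(x,dy).
\]
Then $k_t\leq K$. By dominated convergence, $k_t\to0$ pointwise and $\nu(k_t\phi)\to0$. Since $e^{-a}-1+a\leq a\wedge a^2$ for $a\geq0$, we have $\psi_0(x,z)\leq k_t(x)z$ whenever $0\leq z\leq v_t(x)$.

Let $g:=V_tf$, which is bounded. For $u\geq 0$ we have both $V_ug\leq v_t$ and $V_ug\leq P_u^\beta g$. So $0\leq\psi_0(\cdot,V_ug)\leq k_tP_u^\beta g$, and Lemma \ref{lem:mild} yields
\[
0\leq P_s^\beta g-V_sg\leq\int_0^sP_{s-u}^\beta\big(k_tP_u^\beta g\big)\,du.
\]
For $0<u<s$, we bound the integrand in two ways using \eqref{eq:upper}:
\begin{align*}
P_{s-u}^\beta(k_tP_u^\beta g)&\leq KP_s^\beta g\leq Kc_s\,\nu(g)\phi,\\
P_{s-u}^\beta(k_tP_u^\beta g)&\leq c_u\nu(g)P_{s-u}^\beta(k_t\phi)\leq c_uc_{s-u}\nu(k_t\phi)\,\nu(g)\phi.
\end{align*}
Thus we may take
\[
\theta_s(t):=\int_0^s\min\big\{Kc_s,\ c_uc_{s-u}\nu(k_t\phi)\big\}\,du,
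\]
which tends to $0$ by bounded convergence.
\end{proof}

If $\nu(f)=0$, then $V_tf=0$ for $t>0$, by \eqref{eq:basic} and \eqref{eq:upper}. If $\nu(f)>0$, then $X_t(f)$ has the positive mean $e^{\lambda t}\nu(f)$ under $\mathbb P_\nu$, so $0<\nu(V_tf)\leq1$ for $t\geq t_0$.

\begin{lem}\label{lem:profile}
Let $s\geq0$. As $t\to\infty$, uniformly in $x\in E$ and in $f\in\mathcal B^+$ with $\nu(f)>0$,
\[
\frac{\nu(V_{t+s}f)}{\nu(V_tf)}\to e^{\lambda s}\qquad\text{and}\qquad\frac{V_tf(x)}{\nu(V_tf)\phi(x)}\to1.
\]
\end{lem}

\begin{proof}
We may assume $s>0$. Integrating Lemma \ref{lem:linear} against $\nu$ gives the first inequality below, and combining it with (H1) gives the second:
\[
\Big|\frac{\nu(V_{t+s}f)}{\nu(V_tf)}-e^{\lambda s}\Big|\leq\theta_s(t),\qquad
\Big|\frac{V_{t+s}f(x)}{\nu(V_tf)\phi(x)}-e^{\lambda s}\Big|\leq e^{\lambda s}h_s+\theta_s(t).
\]
The first limit follows. Dividing the second ratio by the first, we get
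\[
\limsup_{t\to\infty}\ \sup_{x,f}\Big|\frac{V_{t+s}f(x)}{\nu(V_{t+s}f)\phi(x)}-1\Big|\leq h_s.
\]
The left side does not depend on $s$, and $h_s\to0$ as $s\to\infty$. This proves the second limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ratio}(2)]
For $t\geq t_0$, put $R_t(f):=\nu(V_tf)/\nu(v_t)\in[0,1]$. Apply Lemma \ref{lem:profile} to $f$ and to $\infty\mathbf 1_E$. For every $s\geq0$, it gives
\begin{equation}\label{eq:key}
\lim_{t\to\infty}\ \sup_{x\in E,\,f\in\mathcal B^+}\Big|\frac{V_tf(x)}{v_{t+s}(x)}-e^{-\lambda s}R_t(f)\Big|=0;
\end{equation}
note that both terms vanish when $\nu(f)=0$. It is therefore enough to show that $R_t$ is uniformly Cauchy on $\mathcal B^+$ as $t\to\infty$, and to let $\Phi$ be its limit.

Suppose that it is not. Then there are $f_n\in\mathcal B^+$ and $t_n'\geq t_n\to\infty$ such that $R_{t_n}(f_n)\to a$ and $R_{t_n'}(f_n)\to a'$, where $a\neq a'$ lie in $[0,1]$. Choose $s>0$ with $e^{\lambda s}$ strictly between $a$ and $a'$. If $a<e^{\lambda s}<a'$, then \eqref{eq:key} shows that, for large $n$,
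\[
V_{t_n}f_n<v_{t_n+s}\qquad\text{and}\qquad V_{t_n'}f_n>v_{t_n'+s}\qquad\text{on }E.
\]
Applying the monotone operator $V_{t_n'-t_n}$ to the first inequality gives $V_{t_n'}f_n\leq v_{t_n'+s}$, which contradicts the second. If $a'<e^{\lambda s}<a$, the same argument applies with all inequalities reversed.
\end{proof}

\appendix
\section{Standard facts}
The following facts hold without (H1) and (H2). A finite lifetime is accommodated by working on $E\cup\{\partial\}$, with $\psi(\partial,\cdot)=0$ and with functions vanishing at $\partial$.

\begin{lem}[{\cite[Theorem 2.23]{Li}}]\label{lem:mild}
For $g\in\mathcal B_b^+$ and $s\geq0$,
\[
V_sg+\int_0^sP_{s-u}^\beta\big[\psi_0(\cdot,V_ug(\cdot))\big]\,du=P_s^\beta g.
\]
\end{lem}

\begin{lem}[{\cite[Theorem 1.17]{Li}}]\label{lem:unique}
A probability measure $\mathbf Q$ on $\mathcal M_f(E)$ is determined by the values of $\int e^{-\eta(f)}\,\mathbf Q(d\eta)$ for $f\in\mathcal B_b^+$.
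\end{lem}

The third fact is the canonical representation of the cumulant semigroup \cite[Section 2.1 and Theorem 2.21]{Li}. For each $s\geq0$, there are a bounded kernel $\ell_s$ on $E$ and a kernel $L_s$ from $E$ to $\mathcal M_f^o(E)$ such that
\begin{equation}\label{eq:canonical}
V_sf(x)=\int_Ef(y)\,\ell_s(x,dy)+\int_{\mathcal M_f^o(E)}\big(1-e^{-\rho(f)}\big)\,L_s(x,d\rho),\quad f\in\mathcal B_b^+.
\end{equation}
We use it through the following well-known consequence.

\begin{lem}\label{lem:cluster}
If $v_s$ is bounded, then $L_s(x,\mathcal M_f^o(E))=v_s(x)$. Moreover, $X_s$ under $\mathbb P_\eta$ has the law of the sum of the points of a Poisson process on $\mathcal M_f^o(E)$ with intensity $\int_E\eta(dx)L_s(x,\cdot)$.
\end{lem}

\begin{proof}
Take $f=n\mathbf 1_E$ in \eqref{eq:canonical} and let $n\to\infty$. As $v_s(x)$ is finite, we get $\ell_s(x,\cdot)=0$ and $L_s(x,\mathcal M_f^o(E))=v_s(x)$. The Poisson sum then has Laplace functional $e^{-\eta(V_sf)}$, and Lemma \ref{lem:unique} applies.
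\end{proof}

\end{document}
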